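\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[vmargin=2.5cm,hmargin=2.5cm]{geometry}
\usepackage{enumerate}

\newtheorem{Thm}{Theorem}
\newtheorem{Lem}{Lemma}
\newtheorem{Def}{Definition}
\theoremstyle{remark}
\newtheorem{Remark}{Remark}
\newtheorem{Example}{Example}

\title[Two inclusions for cyclotomic numerical semigroups]{A direct proof of the two inclusions for\\ cyclotomic numerical semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
\noindent Ciolan, Garc\'ia-S\'anchez and Moree showed that complete intersection numerical semigroups are {\it cyclotomic}, and that cyclotomic numerical semigroups are symmetric. We derive both facts directly from the definitions. The first follows by counting two bases of a vector space, the second by evaluating one logarithmic derivative. No gluings, regular sequences or factorizations into cyclotomic polynomials are needed.\\
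\indent We also give a short proof of their classification in depth $p^nq$, without the restriction to height one.
\end{abstract}
\maketitle

\section{Introduction}
Let $\mathbb N=\{0,1,2,\ldots\}$. A subset $S$ of $\mathbb N$ is a \emph{numerical semigroup} if it contains $0$, is closed under addition and omits only finitely many elements of $\mathbb N$, called \emph{gaps}. We write $\mathrm g(S)$ for the number of gaps and $\mathrm F(S)=\max(\mathbb Z\setminus S)$ for the \emph{Frobenius number}. The \emph{Hilbert series} and the \emph{semigroup polynomial} of $S$ are
\[
\mathrm H_S(x)=\sum_{s\in S}x^s\qquad\text{and}\qquad \mathrm P_S(x)=(1-x)\mathrm H_S(x).
\]
If $n_1,\ldots,n_e$ are the minimal generators of $S$, we put $\phi(u)=u_1n_1+\cdots+u_en_e$ for $u\in\mathbb N^e$. The pairs $(u,v)$ with $\phi(u)=\phi(v)$ form a congruence $\ker\phi$ on $\mathbb N^e$.

\begin{Def}\label{defs}
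The numerical semigroup $S$ is
\begin{enumerate}[a)]
\item a \emph{complete intersection} if the congruence $\ker\phi$ can be generated by $e-1$ pairs;
\item \emph{cyclotomic} if every complex root $\alpha$ of $\mathrm P_S$ satisfies $|\alpha|\le 1$;
\item \emph{symmetric} if $S\cup(\mathrm F(S)-S)=\mathbb Z$.
\end{enumerate}
\end{Def}

Cyclotomic numerical semigroups were introduced by Ciolan, Garc\'ia-S\'anchez and Moree \cite{CGM}. Their paper is built around the following result. Part b) is their Theorem 1, part a) is their Lemma 2, and the two together are their Lemma 3.

\begin{Thm}\label{main}
Let $S$ be a numerical semigroup.
\begin{enumerate}[a)]
\item If $S$ is a complete intersection, then all roots of $\mathrm P_S$ are roots of unity, and so $S$ is cyclotomic.
\item If $S$ is cyclotomic, then $S$ is symmetric.
\end{enumerate}
\end{Thm}

The converse of a) is conjectured in \cite{CGM}, and was recently proved for $e=4$ by Xing \cite{Xing} and by Niederdrenk \cite{Nied}. The converse of b) fails for each $e\ge4$, see \cite{HM,SS}.

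Part a) is usually obtained in one of two ways. In \cite{CGM}, and again in \cite{BHM,CGHM}, one invokes Delorme's structure theorem \cite{Delorme}, by which a complete intersection is an iterated gluing of copies of $\mathbb N$, and then the formula of Assi, Garc\'ia-S\'anchez and Ojeda \cite{AGO} for the Hilbert series of a gluing. Alternatively, one passes to the defining ideal of the semigroup ring \cite{Herzog} and computes its height. Since polynomial rings are Cohen--Macaulay, its $e-1$ generators form a regular sequence \cite[\S17]{Mats}, which determines the Hilbert series \cite{Stanley}. Either way, the difficulty lies in a substantial quoted theorem. In Section \ref{first} we replace that theorem by the substitution $X_j=1+Y_j$.

For part b), the proof in \cite{CGM} uses Kronecker's theorem to write $\mathrm P_S$ as a product of cyclotomic polynomials $\Phi_d$. It then uses that $\Phi_d$ is selfreciprocal for $d>1$, and finally Moree's theorem \cite{Moree} that $\mathrm P_S$ is selfreciprocal exactly when $S$ is symmetric. In Section \ref{second} we avoid all three steps by reading the number of gaps off the roots.

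Our proof of Theorem \ref{main} needs only linear algebra and the fundamental theorem of algebra. The remarks after each half indicate which ideas come from earlier work. Section \ref{depth} deals with one further theorem of \cite{CGM}.

\section{Tools}
\subsection{Semigroup polynomials}
Removing the gaps from the geometric series gives
\[
\mathrm P_S(x)=1+(x-1)\sum_{s\in\mathbb N\setminus S}x^s.
\]
Hence $\mathrm P_S$ is monic of degree $\mathrm F(S)+1$, and
\begin{equation}\label{values}
\mathrm P_S(0)=\mathrm P_S(1)=1,\qquad \mathrm P_S'(1)=\mathrm g(S).
\end{equation}

\subsection{Congruences}
Given pairs $(a_i,b_i)\in\mathbb N^e\times\mathbb N^e$, a \emph{move} replaces $c+a_i$ by $c+b_i$, or conversely, for some $i$ and some $c\in\mathbb N^e$. Being joined by a finite chain of moves is an equivalence relation compatible with addition, and it is the smallest such relation containing the pairs. So if the pairs generate $\ker\phi$, then any $u,v$ with $\phi(u)=\phi(v)$ are joined by a chain of moves.

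\section{Complete intersections are cyclotomic}\label{first}
Suppose that $(a_1,b_1),\ldots,(a_{e-1},b_{e-1})$ generate $\ker\phi$, and put $d_i=\phi(a_i)=\phi(b_i)$. An integer vector orthogonal to $(n_1,\ldots,n_e)$ is a difference $u-v$ with $(u,v)\in\ker\phi$, so a chain of moves expresses it as a sum of vectors $\pm(a_i-b_i)$. Thus the $e-1$ vectors $a_i-b_i$ span a hyperplane of $\mathbb Q^e$, and are therefore \emph{linearly independent}. In particular $a_i\ne b_i$, whence $d_i>0$.

Assign to the monomial $X^u=X_1^{u_1}\cdots X_e^{u_e}$ the \emph{weight} $\phi(u)$, and let $V_n$ be the $\mathbb Q$-span of the monomials of weight $n$. Put $f_i=X^{a_i}-X^{b_i}\in V_{d_i}$, and choose for each $s\in S$ one monomial $M_s$ of weight $s$.

\begin{Lem}\label{basis}
For every $n\in\mathbb N$, the products
\begin{equation}\label{products}
M_s\,f_1^{k_1}\cdots f_{e-1}^{k_{e-1}},\qquad s\in S,\quad k\in\mathbb N^{e-1},\quad s+k_1d_1+\cdots+k_{e-1}d_{e-1}=n,
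\end{equation}
form a basis of $V_n$.
\end{Lem}
\begin{proof}
\emph{They span.} If $X^u$ has weight $n$, then $n\in S$, and a chain of moves expresses $X^u-M_n$ as a sum of terms $\pm X^cf_i$. Here $X^c$ has weight $n-d_i<n$, and we conclude by induction on $n$.

\emph{They are independent.} Substitute $X_j=1+Y_j$ and sort terms by their ordinary degree in $Y$. Since $X^u=1+u\cdot Y+\cdots$, the lowest part of $M_s$ is $1$, and that of $f_i$ is the linear form $\ell_i=(a_i-b_i)\cdot Y$. So the lowest part of \eqref{products} is $\ell^k=\ell_1^{k_1}\cdots\ell_{e-1}^{k_{e-1}}$. As $n$ is fixed, $k$ determines $s$, and no $k$ occurs twice. In a nontrivial linear relation among the products, the terms with $k_1+\cdots+k_{e-1}$ minimal would thus give a nontrivial linear relation among distinct $\ell^k$. This is impossible: the $\ell_i$ are linearly independent, so a linear change of variables turns the $\ell^k$ into distinct monomials.
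\end{proof}

\begin{proof}[Proof of Theorem \ref{main} a)]
Computing $\sum_n(\dim V_n)x^n$ once with the monomial basis and once with the basis \eqref{products}, we find
\[
\frac{1}{\prod_{j=1}^e(1-x^{n_j})}=\frac{\mathrm H_S(x)}{\prod_{i=1}^{e-1}(1-x^{d_i})},
\]
that is,
\begin{equation}\label{formula}
\mathrm P_S(x)\prod_{j=1}^e(1-x^{n_j})=(1-x)\prod_{i=1}^{e-1}(1-x^{d_i}).
\end{equation}
The right-hand side vanishes only at roots of unity, hence so does $\mathrm P_S$.
\end{proof}

\begin{Example}
For $S=\langle4,6,9\rangle$ we can take $f_1=X_1^3-X_2^2$ and $f_2=X_2^3-X_3^2$. The monomial basis of $V_{18}$ is $X_1^3X_2,\ X_2^3,\ X_3^2$. The second basis is $M_{18},\ X_2f_1,\ f_2$, with lowest parts $1,\ 3Y_1-2Y_2,\ 3Y_2-2Y_3$.
\end{Example}

\begin{Remark}
Identity \eqref{formula} is the known product formula \cite{AGO}. For $e=2$ our dimension count amounts to the denumerant recursion in \cite[Section 3]{Moree}. Lemma \ref{basis} is a concrete instance of the classical fact that regular sequences are quasi-regular \cite[\S16]{Mats}; see also Davis \cite{Davis} for the link with analytic independence. The second half of its proof is the Jacobian criterion at the point $(1,\ldots,1)$. This one point suffices because there is at most one $M_s$ of each weight, and that is why none of the general theory is required.
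\end{Remark}

\section{Cyclotomic numerical semigroups are symmetric}\label{second}
\begin{proof}[Proof of Theorem \ref{main} b)]
Write $F=\mathrm F(S)$. The $F+1$ roots $\alpha$ of $\mathrm P_S$, taken with multiplicity, satisfy $|\alpha|\le1$. By \eqref{values} their product is $\pm1$ and none equals $1$. Hence each has $|\alpha|=1$, and so $\operatorname{Re}\frac1{1-\alpha}=\frac12$. Taking real parts in
\begin{equation}\label{logder}
\mathrm g(S)=\frac{\mathrm P_S'(1)}{\mathrm P_S(1)}=\sum_\alpha\frac1{1-\alpha}
\end{equation}
gives $\mathrm g(S)=(F+1)/2$. Thus $S$ and $F-S$ each contain exactly half of $\{0,\ldots,F\}$. They are disjoint, as $F\notin S$, so they cover this set. The larger integers lie in $S$, and the negative ones in $F-S$.
\end{proof}

\begin{Remark}
The last step is the classical criterion $2\mathrm g(S)=\mathrm F(S)+1$ for symmetry, cf.\ \cite[Section 5]{Moree}, and the equality $\mathrm P_S'(1)=\mathrm g(S)$ is noted in \cite[Lemma 5]{CGM}. Logarithmic derivatives at $1$ were used by Herrera-Poyatos and Moree \cite{HM} to show that certain symmetric semigroups are not cyclotomic. In their paper the value of the first logarithmic derivative is a consequence of selfreciprocity.
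\end{Remark}

\begin{Remark}
One may instead call $S$ cyclotomic when $\mathrm P_S$ is a product of cyclotomic polynomials. Theorem \ref{main} covers this version too, without Kronecker's theorem. Indeed, such a product has its roots on the unit circle, so b) applies. In a), the monic irreducible factors of $\mathrm P_S$ over $\mathbb Q$ are minimal polynomials of roots of unity, that is, cyclotomic polynomials.
\end{Remark}

\section{Cyclotomic numerical semigroups of depth $p^nq$}\label{depth}
Suppose that $\mathrm P_S$ divides $(x^d-1)^h$ for some positive integers $d$ and $h$. The least possible $d$ and $h$ are the \emph{depth} and the \emph{height} of $S$. For height one, the next result is \cite[Theorem 5]{CGM}. Like the original proof, ours compares lowest coefficients. The simplification comes from observing that the smallest integer at which two numerical semigroups differ is a minimal generator of one of them.

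\begin{Thm}\label{pnq}
Let $p\ne q$ be primes and $n\ge1$. If $T$ is a cyclotomic numerical semigroup of depth $p^nq$ and of any height, then $T=\langle p^n,q\rangle$.
\end{Thm}

We use standard formulas for cyclotomic polynomials, see \cite[Section 2.2]{HM}. For $k\ge0$ put
\[
\Psi_k(x)=\Phi_{p^{k+1}q}(x)=\frac{(1-x^{p^k})(1-x^{p^{k+1}q})}{(1-x^{p^{k+1}})(1-x^{p^kq})}=1-x^{p^k}+\text{higher terms}.
\]
The product of the first $j$ of these telescopes:
\begin{equation}\label{telescope}
\Psi_0(x)\cdots\Psi_{j-1}(x)=\frac{(1-x)(1-x^{p^jq})}{(1-x^{p^j})(1-x^q)}=\mathrm P_{\langle p^j,q\rangle}(x).
\end{equation}
The last equality is trivial for $j=0$. For $j\ge1$ it is \eqref{formula}, since $\ker\phi$ is then generated by the pair $((q,0),(0,p^j))$.

\begin{proof}[Proof of Theorem \ref{pnq}]
The polynomial $\mathrm P_T$ is a product of factors $\Phi_d$ with $d\mid p^nq$. We have $\mathrm P_T(1)=1$, whereas $\Phi_1(1)=0$, $\Phi_q(1)=q$ and $\Phi_{p^i}(1)=p$ for $i\ge1$. So only the $\Psi_k$ with $k<n$ can occur. Let $j\le n$ be minimal with $\Psi_j\nmid\mathrm P_T$, and put $U=\langle p^j,q\rangle$. By \eqref{telescope} we have $\mathrm H_T=\mathrm H_U\,Q$, where $Q$ is a product of factors $\Psi_k$ with $k\ne j$.

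If $Q\ne1$, then $Q=1-cx^{p^k}+\cdots$ with $c\ge1$ and $k\ne j$. Hence $T$ and $U$ agree below $p^k$, and $p^k\in U\setminus T$. As $T$ is closed under addition, $p^k$ is not a sum of smaller elements of $U$. It must then equal $p^j$ or $q$, which is absurd. Therefore $Q=1$ and $T=U$. Finally, $\mathrm P_U$ divides $x^{p^jq}-1$, so the value of the depth forces $j=n$.
\end{proof}

\end{document}
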